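\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ov}{\overline}
\newcommand{\derlog}{\mathrm{Derlog}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Liftable vector fields over corank $1$ stable maps\\ by polynomial division}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Houston and Littlestone that $3k-2$ explicit vector fields generate those liftable over the minimal cross cap mapping of multiplicity $k$. The proof uses division of polynomials in one variable, and treats polynomial and analytic fields, real or complex, together. It is applied to confirm their conjecture on the fields that annihilate the equation of the image.
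\end{abstract}

\section{Introduction}

Liftable vector fields entered singularity theory through Arnol'd's work on wave fronts \cite{arnold}. Given a map germ $f:(\K^n,0)\to(\K^p,0)$, where $\K$ is $\R$ or $\C$, they are the fields $\xi$ on the target for which $df\circ\eta=\xi\circ f$ has a solution $\eta$ on the source. Their flows give symmetries of $f$, so classification problems call for explicit generators of the module they form.

For stable complex germs with $n\geq p$ this module is free; see \cite[Chapter 6]{looijenga}. For $p=n+1$, Morin \cite{morin} showed that every stable germ of corank $1$ is, up to changes of coordinates, a trivial unfolding of one of the maps $\varphi_k:(\K^{2k-2},0)\to(\K^{2k-1},0)$, $k\geq2$, given by
\[
\varphi_k(\underline u,\underline v,y)=\Big(\underline u,\ \underline v,\ y^k+\sum_{i=1}^{k-2}u_iy^i,\ \sum_{i=1}^{k-1}v_iy^i\Big).
\]
Here $\underline u=(u_1,\dots,u_{k-2})$ and $\underline v=(v_1,\dots,v_{k-1})$. Holland and Mond \cite{hm} proved that over $\C$ the module for $\varphi_k$ needs $3k-2$ generators. Houston and Littlestone \cite{hl} found such generators, namely the Euler field and three families of $k-1$ fields. These were later used for classification in \cite{hw}.

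The proof in \cite{hl} has three stages. Liftability is checked by expanding double sums and comparing powers of $y$ in several ranges. Generation of the polynomial fields uses a monomial order and the division algorithm for modules. The analytic case is then deduced with the help of results from \cite{damon,hm,mp}. Nishimura, Oset Sinha, Ruas and Wik Atique \cite{norw}, extending \cite{nishimura}, have since given a general method for corank $1$ multigerms, based on higher Kodaira--Spencer--Mather maps. It recovers the number $3k-2$ and gives a procedure for constructing generators.

This paper proves the whole theorem, with the same generators, using none of these results. We regard a point of the target as a pair of polynomials $P,Q$ in one variable. A field $\xi$ is liftable exactly when
\[
\xi P=\alpha P+\beta Q-cP',\qquad \xi Q=\gamma P+\delta Q-cQ'
\]
for some polynomials $\alpha,\beta,\gamma,\delta,c$. The components of the fields in \cite{hl} turn out to be the coefficients of expressions of this shape, which proves liftability. For generation, we divide $\alpha$ and $\beta$ by $P'$, and $\delta$ by $P$. The remainders have $(k-1)+(k-1)+k$ coefficients, and each generator removes one of them. The only outside result needed is the Weierstrass division theorem, and only in the analytic case.

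The ingredients have a history. Reduction modulo derivatives is the usual way to construct fields tangent to a discriminant, as in \cite{bruce,looijenga}, and the criterion above is a concrete form of the description of liftable fields as the kernel of the Kodaira--Spencer map \cite{looijenga,norw}. The expressions that produce the three families are B\'ezout's, from elimination theory. D'Andrea and Chipalkatti \cite{dc} used B\'ezoutians to find the fields annihilating the discriminant of a binary form. They also treated the derivatives of a resultant with respect to the coefficients of one of the two forms.

Section~\ref{sec:defs} fixes notation and proves the criterion. Section~\ref{sec:main} states the closed formulae for the fields and proves that they generate. The formulae are verified in Section~\ref{sec:lift}, which completes the proof. In Section~\ref{sec:appl} we deduce that the three families generate the fields annihilating the equation of the image. This is Conjecture~3.8(i) of \cite{hl} over $\C$, checked there for $k\leq 6$, and Conjecture~3.10 over $\R$.

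\section{Definitions and standard results}
\label{sec:defs}

Fix $k\geq2$ and write $\varphi=\varphi_k$. The coordinates on the target are $U_1,\dots,U_{k-2}$, $V_1,\dots,V_{k-1}$, $W_1,W_2$. Let $R$ and $S$ be the rings of functions on the target and the source. We take \emph{either} both to be polynomial rings over $\K$ \emph{or} both to be rings of convergent power series over $\K$. A vector field on the target is a derivation
\[
\xi=\sum_{i=1}^{k-2}A_i\frac{\partial}{\partial U_i}+\sum_{i=1}^{k-1}B_i\frac{\partial}{\partial V_i}+C_1\frac{\partial}{\partial W_1}+C_2\frac{\partial}{\partial W_2}
\]
with components in $R$.

\begin{definition}
The field $\xi$ is \emph{liftable} if $d\varphi\circ\eta=\xi\circ\varphi$ for some vector field germ $\eta$ on the source. We ask only that $\eta$ be smooth if $\K=\R$, and holomorphic if $\K=\C$.
\end{definition}

Put $I=\{g\in R: g\circ\varphi=0\}$, and let $\VV$ be the set of $\K$-points of the image of the complex map $\varphi$. Then $I$ is the ideal of $\VV$. Over $\R$ this holds because an identity $g\circ\varphi=0$ persists on complexifying. The module of fields \emph{tangent to $\VV$} is $\derlog(\VV)=\{\xi:\xi(I)\subseteq I\}$.

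As in \cite{hl}, set $U_k=1$, $U_{k-1}=V_k=0$, and $U_r=V_r=0$ for $r>k$. Departing from that paper, set
\[
U_0=-W_1,\qquad V_0=-W_2 .
\]
Define two elements of $R[t]$ by
\[
P=\sum_{i=0}^{k}U_it^i,\qquad Q=\sum_{i=0}^{k-1}V_it^i .
\]
Primes and degrees refer to $t$ unless otherwise stated. Applying $\xi$ to the coefficients gives
\begin{equation}
\label{eq:pair}
\xi P=-C_1+\sum_{i=1}^{k-2}A_it^i,\qquad \xi Q=-C_2+\sum_{i=1}^{k-1}B_it^i .
\end{equation}
Thus a vector field is the same thing as a pair of polynomials with $\deg \xi P<\deg P'$ and $\deg\xi Q<\deg P$.

Let $F\mapsto\ov F$ be the homomorphism $R[t]\to S$ that composes the coefficients with $\varphi$ and sends $t$ to $y$.

\begin{lemma}
\label{lem:ring}
This homomorphism is surjective, with kernel $\langle P,Q\rangle$.
\end{lemma}

\begin{proof}
The equations $P=Q=0$ express $W_1$ and $W_2$ as the last two components of $\varphi(\underline U,\underline V,t)$. This proves the polynomial case. In the analytic case it shows that $T/\langle P,Q\rangle\cong S$, where $T=\K\{\underline U,\underline V,\underline W,t\}$. Now $P$ is monic and equals $t^k$ at the origin of the target. By the Weierstrass division theorem, each element of $T$ is congruent modulo $P$ to a unique element of $R[t]$ of degree less than $k$. Hence $R[t]/\langle P\rangle\cong T/\langle P\rangle$, and we factor out $Q$ on both sides.
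\end{proof}

The equivalence of (i) and (ii) below is known for all complex stable maps \cite{damon}. For $\varphi$ it comes with the proof of the criterion (iii).

\begin{proposition}
\label{prop:criterion}
The following are equivalent.
\begin{enumerate}
\item The field $\xi$ is liftable.
\item The field $\xi$ is tangent to $\VV$.
\item There exist $\alpha,\beta,\gamma,\delta,c\in R[t]$ with
\begin{equation}
\label{eq:lift}
\xi P=\alpha P+\beta Q-cP',\qquad \xi Q=\gamma P+\delta Q-cQ' .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta_0=\sum\ov{A_i}\,\partial/\partial u_i+\sum\ov{B_i}\,\partial/\partial v_i$. Differentiating $\varphi$ gives
\begin{equation}
\label{eq:jac}
d\varphi\circ\eta_0-\xi\circ\varphi=(0,\dots,0,\ov{\xi P},\ov{\xi Q}),\qquad
\frac{\partial\varphi}{\partial y}=(0,\dots,0,\ov{P'},\ov{Q'}).
\end{equation}
So (iii) implies (i), with $\eta=\eta_0+\ov c\,\partial/\partial y$. Also (i) implies (ii), since $\xi(g)\circ\varphi=\eta(g\circ\varphi)$.

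Assume (ii). The $2k-1$ components of $\varphi$ are algebraically dependent, so $I$ contains a non-zero polynomial. Choose one, $g$, of least degree in $(W_1,W_2)$. This degree is positive, so $\partial g/\partial W_1$ and $\partial g/\partial W_2$ do not both lie in $I$. Since $g$ and $\xi(g)$ lie in $I$, the covector $dg\circ\varphi$ annihilates both vectors in \eqref{eq:jac}. As $S$ is a domain, it follows that
\[
\ov{P'}\;\ov{\xi Q}=\ov{Q'}\;\ov{\xi P}.
\]
The function $\ov{Q'}=v_1+2v_2y+\cdots$ can replace $v_1$ as a coordinate. It is therefore prime in $S$, and it does not divide $\ov{P'}$, which is a non-zero function of the other coordinates. Hence $(\ov{\xi P},\ov{\xi Q})$ is a multiple of $(\ov{P'},\ov{Q'})$ by an element of $S$. By Lemma~\ref{lem:ring} this element is $-\ov c$ for some $c\in R[t]$, and both $\xi P+cP'$ and $\xi Q+cQ'$ lie in $\langle P,Q\rangle$. This is (iii).
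\end{proof}

\begin{definition}
For $F=\sum F_rt^r$ and $G=\sum G_rt^r$ in $R[t]$, and $m\geq1$, put
\[
F^{[m]}=\sum_{r\geq m}F_rt^{r-m},\qquad \{F,G\}_m=F^{[m]}G-G^{[m]}F .
\]
\end{definition}

The bracket is classical: it is the coefficient of $s^{m-1}$ in the B\'ezoutian $\big(F(s)G(t)-G(s)F(t)\big)/(s-t)$.

\section{Main results}
\label{sec:main}

We first recall the fields of \cite[Theorems 3.1--3.3]{hl}. The Euler field $\xi_e$ has components $A_i=(k-i)U_i$, $B_i=(k-i)V_i$, $C_1=kW_1$ and $C_2=kW_2$. For $1\leq j\leq k-1$ we abbreviate
\[
m=k-j,\qquad N=k+i-j+1 .
\]
The field $\xi^1_j$ has components
\begin{align*}
A_i&=m(k-i)U_iU_j,\\
B_i&=k\sum_{r=1}^{i-1}U_{i+j-r}V_r-k\sum_{r=1}^{i}U_rV_{i+j-r}-(i-1)mU_jV_i\\
&\qquad+kV_{i+j}W_1-kU_{i+j}W_2,\\
C_1&=kmU_jW_1,\qquad C_2=-kV_jW_1+mU_jW_2 .
\end{align*}
The field $\xi^2_j$ has components
\begin{align*}
A_i&=-kNU_NW_1+k\sum_{r=1}^i(N-2r)U_rU_{N-r}-j(i+1)U_mU_{i+1},\\
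B_i&=-kNV_NW_1+k\sum_{r=1}^i\big((N-r)V_{N-r}U_r-rU_{N-r}V_r\big)-j(i+1)U_mV_{i+1},\\
C_1&=k(m+1)U_{m+1}W_1+jU_mU_1,\qquad C_2=k(m+1)V_{m+1}W_1+jU_mV_1 .
\end{align*}
The field $\xi^3_j$ has components
\begin{align*}
A_i&=-kNU_NW_2+k\sum_{r=1}^i\big((N-r)U_{N-r}V_r-rV_{N-r}U_r\big)-k(i+1)V_mU_{i+1},\\
B_i&=-kNV_NW_2+k\sum_{r=1}^i(N-2r)V_rV_{N-r}-k(i+1)V_mV_{i+1},\\
C_1&=k(m+1)U_{m+1}W_2+kV_mU_1,\qquad C_2=k(m+1)V_{m+1}W_2+kV_mV_1 .
\end{align*}
Every subscript here is positive, so our choice of $U_0$ and $V_0$ does not alter the fields.

\begin{theorem}
\label{thm:closed}
For $1\leq j\leq k-1$, and for $Z$ equal to $P$ or $Q$,
\begin{align*}
\xi_eZ&=kZ-tZ',\\
\xi^1_jP&=mU_j(kP-tP'),\qquad \xi^1_jQ=k\{P,Q\}_j-U_j(jQ+mtQ'),\\
\xi^2_jZ&=k\{Z',P\}_m+mU_mZ',\\
\xi^3_jZ&=k\{Z',Q\}_m .
\end{align*}
\end{theorem}

The proof consists of reading off coefficients, and is given in the next section. On writing out the brackets, the theorem says that the fields satisfy \eqref{eq:lift} with the following multipliers.
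\begin{equation}
\label{eq:table}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccccc}
 &\alpha&\beta&\gamma&\delta&c\\ \hline
\xi_e&k&0&0&k&t\\
\xi^1_j&kmU_j&0&-kQ^{[j]}&kP^{[j]}-jU_j&mU_jt\\
\xi^2_j&k(P')^{[m]}&0&k(Q')^{[m]}&0&kP^{[m]}-mU_m\\
\xi^3_j&0&k(P')^{[m]}&0&k(Q')^{[m]}&kQ^{[m]}
\end{array}
\end{equation}

\begin{example}
Take $k=3$, so that $P=t^3+U_1t-W_1$ and $Q=V_2t^2+V_1t-W_2$. For $j=2$ the last row gives
\begin{align*}
\xi^3_2P&=9tQ-3(V_2t+V_1)P'=-(9W_2+3U_1V_2)t-3U_1V_1,\\
\xi^3_2Q&=6V_2Q-3(V_2t+V_1)Q'=-3V_1V_2t-(6V_2W_2+3V_1^2).
\end{align*}
By \eqref{eq:pair}, $\xi^3_2=(-9W_2-3U_1V_2,\,-3V_1V_2,\,0,\,3U_1V_1,\,6V_2W_2+3V_1^2)$, in agreement with \cite[Example 3.4]{hl}.
\end{example}

We can now prove the main theorem.

\begin{theorem}
\label{thm:main}
Let $\K=\R$ or $\C$, and let $R$ be the ring of polynomials or of convergent power series on the target of $\varphi_k$. The fields $\xi_e$ and $\xi^1_j,\xi^2_j,\xi^3_j$, $1\leq j\leq k-1$, are liftable over $\varphi_k$, and they generate the $R$-module of all liftable fields with components in $R$.
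\end{theorem}

\begin{proof}
They are liftable by \eqref{eq:table} and Proposition~\ref{prop:criterion}.

Let $\xi$ be liftable, and choose a row $(\alpha,\beta,\gamma,\delta,c)$ satisfying \eqref{eq:lift}. We may subtract from $\xi$ any $R$-linear combination of the listed fields, subtracting the same combination of the rows of \eqref{eq:table} from its row. Without changing $\xi$, we may also subtract from its row any $R[t]$-multiple of
\[
\rho_1=(0,0,-Q,P,0),\qquad \rho_2=(P',0,Q',0,P),\qquad \rho_3=(0,P',0,Q',Q),
\]
since these make both right-hand sides of \eqref{eq:lift} zero. We clear three entries in turn.
\begin{enumerate}
\item The $\beta$-entries of $\xi^3_1,\dots,\xi^3_{k-1}$ have degrees $0,\dots,k-2$ and leading coefficient $k^2$, so they span $R[t]/\langle P'\rangle$ over $R$. Using these fields and $\rho_3$, make $\beta=0$.
\item The $\delta$-entries of $\xi_e,\xi^1_{k-1},\dots,\xi^1_1$ have degrees $0,\dots,k-1$ and leading coefficient $k$, so they span $R[t]/\langle P\rangle$. Using these fields and $\rho_1$, make $\delta=0$. This leaves $\beta$ unchanged.
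\item The $\alpha$-entries of $\xi^2_1,\dots,\xi^2_{k-1}$ are the polynomials used in (i). Using these fields and $\rho_2$, make $\alpha=0$. This leaves $\beta$ and $\delta$ unchanged.
\end{enumerate}
What remains of $\xi$ satisfies $\xi P=-cP'$ and $\xi Q=\gamma P-cQ'$. Since $\deg\xi P<\deg P'$, we have $c=0$. Since $\deg\xi Q<\deg P$, we then have $\gamma=0$. So $\xi P=\xi Q=0$, that is, $\xi=0$.
\end{proof}

Combining the theorem with Proposition~\ref{prop:criterion} gives the following.

\begin{corollary}
\label{cor:derlog}
$\derlog(\VV)=\langle\xi_e,\xi^1_j,\xi^2_j,\xi^3_j\rangle_{j=1}^{k-1}$.
\end{corollary}

The polynomial case of Theorem~\ref{thm:main} contains Theorems~3.1--3.3, Theorem~3.5 and Corollary~3.9 of \cite{hl}. The complex analytic case, with Corollary~\ref{cor:derlog}, is their Corollary~3.7.

\begin{remark}
For a trivial unfolding of $\varphi_k$ with parameters $z_1,\dots,z_q$, one adds the generators $\partial/\partial z_l$. Indeed, these fields are liftable, so we may assume that $\xi$ has no $z$-components, and the proofs apply as written with the $z_l$ adjoined to $R$ and $S$. By Morin's normal form this covers every analytic stable corank $1$ germ $(\K^n,0)\to(\K^{n+1},0)$.
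\end{remark}

\section{Proof of liftability}
\label{sec:lift}

It remains to prove Theorem~\ref{thm:closed}. We need two properties of the bracket.

\begin{lemma}
\label{lem:bracket}
Let $F,G\in R[t]$ have degree at most $n$.
\begin{enumerate}
\item The coefficient of $t^i$ in $\{F,G\}_m$ is $\sum_{r=0}^i(F_{m+i-r}G_r-G_{m+i-r}F_r)$.
\item The degree of $\{F,G\}_m$ is at most $n-1$, and its coefficient of $t^{n-1}$ is $F_nG_{m-1}-G_nF_{m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the rule for multiplying polynomials. For (ii), let $F_{<m}=F-t^mF^{[m]}$ be the part of $F$ of degree less than $m$. Then $t^m\{F,G\}_m=G_{<m}F-F_{<m}G$, from which both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
We compare each right-hand side with \eqref{eq:pair}. Write $Z=\sum Z_it^i$.

\emph{The Euler field.} The coefficient of $t^i$ in $kZ-tZ'$ is $(k-i)Z_i$. As $U_{k-1}=0$, this gives the formula for $\xi_eZ$. Multiplying the case $Z=P$ by $mU_j$ gives the formula for $\xi^1_jP$.

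\emph{Degrees.} By Lemma~\ref{lem:bracket}(ii), the remaining right-hand sides have degree at most $k-1$. For $Z=P$ they must have degree at most $k-2$. This holds for $\{P',Q\}_m$ by the same lemma with $n=k-1$. It holds for $k\{P',P\}_m+mU_mP'$ because its coefficient of $t^{k-1}$ is $-kmU_m+kmU_m=0$.

\emph{The first family.} By Lemma~\ref{lem:bracket}(i), the coefficient of $t^i$ in the expression for $\xi^1_jQ$ is
\[
k\sum_{r=0}^i(U_{i+j-r}V_r-V_{i+j-r}U_r)-(j+mi)U_jV_i .
\]
For $i=0$ this is $kV_jW_1-mU_jW_2=-C_2$. For $i\geq1$ it is $B_i$: the terms with $r=0$ give $kV_{i+j}W_1-kU_{i+j}W_2$, and the term $kU_jV_i$ at $r=i$ combines with the last term to give $-(i-1)mU_jV_i$.

\emph{The second and third families.} As in \cite{hl}, we treat these together. Let $X=\sum X_it^i$ be $P$ or $Q$, and recall that $N=m+i+1$. By Lemma~\ref{lem:bracket}(i), the coefficient of $t^i$ in $k\{Z',X\}_m$ is
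\begin{align*}
&k\sum_{r=0}^i(N-r)Z_{N-r}X_r-k\sum_{r=1}^{i+1}rX_{N-r}Z_r\\
&\quad=kNZ_NX_0+k\sum_{r=1}^i\big((N-r)Z_{N-r}X_r-rX_{N-r}Z_r\big)-k(i+1)X_mZ_{i+1}.
\end{align*}
Take $X=Q$, so that $X_0=-W_2$. For $i\geq1$ this is the component $A_i$ or $B_i$ of $\xi^3_j$, according as $Z=P$ or $Z=Q$. For $i=0$ it is $-C_1$ or $-C_2$. Now take $X=P$, so that $X_0=-W_1$. Adding $mU_mZ'$ changes the last term to $-j(i+1)U_mZ_{i+1}$, and we obtain the components of $\xi^2_j$ in the same way.
\end{proof}

\section{An application to the equation of the image}
\label{sec:appl}

Table \eqref{eq:table} also shows how the generators act on the equation of $\VV$. Let $t_1,\dots,t_k$ be the complex roots of $P$, and let
\[
h=\prod_{i=1}^kQ(t_i)
\]
be the resultant of $P$ and $Q$. It is the determinant of multiplication by $Q$ on $R[t]/\langle P\rangle$, which is the equation that \cite{hl} takes from \cite{mp}.

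We recall why $h$ generates $I$. It lies in $I$, and up to sign it is a Weierstrass polynomial of degree $k$ in $W_2$. So it suffices to show that any $g\in I$ of degree less than $k$ in $W_2$ is zero. Arbitrarily near the origin there is an open set of points $(\underline U,\underline V,W_1)$ at which $P$ has $k$ distinct roots in $\K$ and $Q$ takes distinct values on them. To see this, start from distinct small real roots with sum zero and $\underline V=(\varepsilon,0,\dots,0)$. Over this open set $g$ has $k$ roots in $W_2$, so $g=0$.

\begin{definition}
$\derlog_0(\VV)=\{\xi:\xi(h)=0\}$.
\end{definition}

\begin{proposition}
\label{prop:trace}
Suppose that $\xi$ satisfies \eqref{eq:lift}. Then $\xi(h)=\tau h$, where $\tau$ is the coefficient of $t^{k-1}$ in the remainder of $\delta P'-\beta Q'$ on division by $P$.
\end{proposition}

\begin{proof}
We may complexify, and by continuity work where the roots $t_i$ are distinct. They are then locally analytic functions on the target. Applying $\xi$ to $P(t_i)=0$ and using \eqref{eq:lift} gives $\xi(t_i)=(c-\beta Q/P')(t_i)$. Hence
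\[
\xi\big(Q(t_i)\big)=(\xi Q)(t_i)+Q'(t_i)\,\xi(t_i)=\frac{(\delta P'-\beta Q')(t_i)}{P'(t_i)}\,Q(t_i).
\]
By Lagrange interpolation the fractions on the right sum to $\tau$, and the product rule finishes the proof.
\end{proof}

\begin{theorem}
Over $\R$ and over $\C$, for polynomial and for analytic fields,
\[
\derlog_0(\VV)=\langle\xi^1_j,\xi^2_j,\xi^3_j\rangle_{j=1}^{k-1}.
\]
\end{theorem}

\begin{proof}
From \eqref{eq:table}, the polynomial $\delta P'-\beta Q'$ equals
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll}
kP'&\text{for }\xi_e,\\
(kP^{[j]}-jU_j)P'=k(P')^{[j]}P-\xi^2_{k-j}P\quad&\text{for }\xi^1_j,\\
0&\text{for }\xi^2_j,\\
k\{Q',P'\}_m&\text{for }\xi^3_j.
\end{array}
\]
Both $\xi^2_{k-j}P$ and $\{Q',P'\}_m$ have degree at most $k-2$, by \eqref{eq:pair} and Lemma~\ref{lem:bracket}(ii). So Proposition~\ref{prop:trace} shows that the three families annihilate $h$, while $\xi_e(h)=k^2h$.

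Conversely, suppose that $\xi(h)=0$. As $h$ generates $I$, the field $\xi$ is tangent to $\VV$. By Corollary~\ref{cor:derlog} it is $g\xi_e$, for some $g\in R$, plus a combination of the three families. Then $0=\xi(h)=k^2gh$, so $g=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{arnold} V.I. Arnol'd, Wave front evolution and equivariant Morse lemma, \emph{Comm. Pure Appl. Math.} 29 (1976), 557--582.

\bibitem{bruce} J.W. Bruce, Vector fields on discriminants and bifurcation varieties, \emph{Bull. London Math. Soc.} 17 (1985), 257--262.

\bibitem{damon} J. Damon, $\mathcal A$-equivalence and the equivalence of sections of images and discriminants, in \emph{Singularity Theory and its Applications (Warwick 1989)}, Lecture Notes in Math. 1462, Springer, 1991, 93--121.

\bibitem{dc} C. D'Andrea and J. Chipalkatti, On the Jacobian ideal of the binary discriminant (with an appendix by A. Abdesselam), \emph{Collect. Math.} 58 (2007), 155--180.

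\bibitem{hm} M.P. Holland and D. Mond, Stable mappings and logarithmic relative symplectic forms, \emph{Math. Z.} 231 (1999), 605--623.

\bibitem{hl} K. Houston and D. Littlestone, Vector fields liftable over corank $1$ stable maps, arXiv:0905.0556 (2009).

\bibitem{hw} K. Houston and R. Wik Atique, $\mathcal A$-classification of map-germs via ${}_V\mathcal K$-equivalence, arXiv:1302.1104 (2013).

\bibitem{looijenga} E.J.N. Looijenga, \emph{Isolated Singular Points on Complete Intersections}, London Math. Soc. Lecture Note Series 77, Cambridge University Press, 1984.

\bibitem{mp} D. Mond and R. Pellikaan, Fitting ideals and multiple points of analytic mappings, in \emph{Algebraic Geometry and Complex Analysis (P\'atzcuaro 1987)}, Lecture Notes in Math. 1414, Springer, 1989, 107--161.

\bibitem{morin} B. Morin, Formes canoniques des singularit\'es d'une application diff\'erentiable, \emph{C. R. Acad. Sci. Paris} 260 (1965), 5662--5665 and 6503--6506.

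\bibitem{nishimura} T. Nishimura, Vector fields liftable over finitely determined multigerms of corank at most one, arXiv:1112.1214 (2011).

\bibitem{norw} T. Nishimura, R. Oset Sinha, M.A.S. Ruas and R. Wik Atique, Liftable vector fields over corank one multigerms, arXiv:1408.3825 (2014).

\end{thebibliography}

\end{document}
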